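\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\def\W{\mathcal W}
\def\Fix{\operatorname{Fix}}
\def\dist{\operatorname{dist}}

\begin{document}
\title[The coincidence problem on a triod]{Solution of the coincidence problem for\\ commuting maps of a triod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baxter permutations came out of an attempt to prove that two commuting maps of an interval have a common fixed point. That statement is false, but two such maps always take the same value somewhere. It has long been asked whether this remains true on the simple triod, the tree shaped like the letter Y. We prove that it does, and more generally on every finite tree with one branch point. The proof treats paths in the tree as words and builds from their factors a graph on which the quotient of the two maps acts.
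\end{abstract}
\maketitle

\section{Introduction}
All maps in this paper are continuous. In the 1950s Dyer and Shields asked whether two commuting self-maps $f,g$ of $[0,1]$ must have a common fixed point, and Isbell~\cite{Is} asked the same for trees. Baxter~\cite{Bax} approached the question through the fact that $f$ permutes the fixed points of $fg$. When there are finitely many of them, this permutation obeys strong order constraints, which gave rise to the Baxter permutations. These have since been studied mostly for their own sake, from their enumeration in~\cite{CGHK} to Lin and Liu's proof~\cite{LL} of Dilks' conjectured bijection with triples of lattice paths. We return here to the subject from which they came.

Boyce~\cite{Boy} and Huneke~\cite{Hun} showed that a common fixed point need not exist. What survives on the interval is the existence of a coincidence point.

\begin{Def}
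A {\em coincidence point} of $f$ and $g$ is a point $x$ with $f(x)=g(x)$. A {\em star} is a union of finitely many arcs, its {\em legs}, which share an endpoint $o$ and are otherwise disjoint. Their other endpoints are its {\em tips}. The {\em simple triod} is the star with three legs.
\end{Def}

The triod is the first tree after the interval, and there the question has remained open. It is recorded in~\cite[Problem~4]{Hag} and~\cite[Question~2]{HH}; see also the survey~\cite{McD}.

\begin{problem}[The coincidence problem on a triod]
Must two commuting self-maps of the simple triod have a coincidence point?
\end{problem}

Our main result answers it affirmatively, with no assumption beyond continuity.

\begin{theorem}\label{thm:main}
Any two commuting self-maps of a star have a coincidence point.
\end{theorem}

On an interval, a surjection has a coincidence point with every other self-map. No such argument is available on the triod.

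\begin{example}
Let $T$ be the triod with legs of length $1$, let $c:\mathbb R/6\mathbb Z\to T$ run out and back along the three legs in turn at unit speed, and let $\theta:T\to[0,6]$ be onto. Then $c(\theta(x))$ and $c(\theta(x)+3)$ are surjections of $T$ without a coincidence point.
\end{example}

The closest earlier results are counterexamples. Following Bellamy's tree-like continuum without the fixed point property~\cite{Bel}, Oversteegen and Rogers~\cite{OR} constructed trees $T_n$ and maps $f_n,g_n:T_{n+1}\to T_n$ which satisfy $f_ng_{n+1}=g_nf_{n+1}$ and have no coincidence point. Hern\'andez-Guti\'errez and Hoehn~\cite{HH} found such a system with maps of bounded valence, and asked whether it can be made independent of $n$. Temur~\cite{Tem} recently used the Oversteegen--Rogers system to disprove Horn's conjecture that commuting self-maps of a compact convex set have a coincidence point. Our first corollary says that this way of producing fixed-point-free maps cannot be made stationary on a star.

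\begin{corollary}
Let $f,g$ be commuting self-maps of a star $T$, and let $\hat f,\hat g$ be the induced maps of $\varprojlim(T,f)$. Then $\hat g\hat f^{-m}$ has a fixed point for every $m\geq0$.
\end{corollary}

Indeed, the coincidence set of $g$ and $f^m$ is compact, nonempty and $f$-invariant, and its inverse limit consists of such fixed points. For $m=1$ this set also contains a recurrent point of $f$, and on a tree every recurrent point is a limit of periodic points~\cite{Ye}. This gives a second corollary, whose last assertion is due to Jungck~\cite{Jun} for the interval.

\begin{corollary}
Let $f,g$ be commuting self-maps of a star. If the set of periodic points of $f$ is closed, then $f$ and $g$ have a common periodic point. If all periodic points of $f$ are fixed, they have a common fixed point.
\end{corollary}

To prove Theorem~\ref{thm:main}, we order paths in $T$ by saying that one dominates another if the second can be traced along the first, after applying a power of $fg$. The formal quotient $\tau=fg^{-1}$ preserves this order. From a suitable $\tau$-invariant family of ``long'' paths we build a finite tree on which $\tau$ acts, and a fixed point there yields a coincidence. Most of the work goes into finding the family.

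Several ideas are borrowed. The order rests on Homma's mountain climbing theorem~\cite{Hom}, and our irreducible paths are a continuous relative of the primitive generators of words in~\cite{PH}. The graph is modelled on Rauzy graphs and return words~\cite{Dur}, and the passage to a tree on Stallings foldings~\cite{Sta}. The initial reduction is in the spirit of Hamilton~\cite{Ham} and Blokh~\cite{Blo}. The proof uses that there is only one branch point, and it does not settle the problem for general trees.

\section{Proof of the coincidence theorem}
We begin with the classical case of an arc.

\begin{lemma}\label{lem:arc}
Two commuting self-maps of $[0,1]$ have a coincidence point.
\end{lemma}
\begin{proof}
Otherwise $f>g$, say. If $x$ is the largest fixed point of $g$, then $f(x)$ is a larger one.
\end{proof}

Suppose that $(T,f,g)$ is a counterexample to Theorem~\ref{thm:main}. Give $T$ a path metric and put
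$$
h=fg,\qquad S=\{f^ag^b:a,b\geq0\},\qquad \delta=\min_x\dist(fx,gx)>0.
$$
For each $s\in S$, the maps $sf$ and $sg$ also commute and are everywhere at least $\delta$ apart.

A {\em subtree} is a nonempty closed connected subset of $T$. We use the following standard facts. Subtrees have the fixed point property, and their intersections are connected. Three pairwise intersecting subtrees have a common point. There is no cyclic chain of four or more subtrees in which only neighbours meet. A family of disjoint subtrees of diameter at least $\delta$ is finite.

\subsection{A counterexample can be made mixing}
Call a subtree $K$ {\em full} if $h^n(K)\to T$ in the Hausdorff metric. Then any given subtree without tips lies in $h^n(K)$ for all large $n$. Arcs are always nondegenerate.

\begin{lemma}\label{lem:mix}
There is a counterexample in which $f$ and $g$ are onto and every arc is full.
\end{lemma}
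\begin{proof}
{\em Step 1.} By Zorn's lemma we may assume that no proper subtree is invariant under both $f$ and $g$. In particular $f$ and $g$ are onto. We claim that
\begin{equation}\label{eq:min}
\text{no proper subtree is invariant under both $sf$ and $sg$, for any $s\in S$.}
\end{equation}
Let $K$ be a minimal subtree invariant under $sf$ and $sg$. For $t\in S$ the subtree $tK$ is invariant too. By Lemma~\ref{lem:arc} it is neither an arc nor a point, so it contains $o$. Hence $K\cap tK\neq\emptyset$, and $K\subseteq tK$ by minimality. Thus $fK\subseteq fsK\subseteq K$ and $gK\subseteq K$, so $K=T$.

{\em Step 2.} Fix $k\geq1$ and put $H=h^k$, $\varphi=f^{k+1}g^{k-1}$, $\psi=f^{k-1}g^{k+1}$. As in Baxter's argument, $\varphi$ and $\psi$ are mutually inverse permutations of $\Fix(H)$. The pair $(\varphi,H)$ has the form $(sf,sg)$. Call an $H$-invariant subtree {\em linking} if it contains $x$ and $\varphi x$ for some $x\in\Fix(H)$. Its diameter is then at least $\delta$. We claim that only $T$ is linking.

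Let $K_0$ be a minimal linking subtree, and put $K_i=\varphi^iK_0$. Every minimal linking subtree is mapped onto itself by $H$, and $\varphi\psi=H^2$. Hence each $K_i$ is minimal linking and $\psi K_{i+1}=K_i$. Consecutive $K_i$ meet. If $K_i\cap K_{i+2}=\emptyset$ for all $i$, then $K_0,K_2,K_4,\dots$ are pairwise disjoint, which is impossible. So some $K_i\cap K_{i+1}\cap K_{i+2}$ is nonempty and contains a point $x\in\Fix(H)$. Both $x$ and $\varphi x$ lie in $K_{i+1}\cap K_{i+2}$, so $K_{i+1}=K_{i+2}$ by minimality. By~\eqref{eq:min} we get $K_{i+1}=T$, and so $K_0=T$.

Two intersecting $H$-invariant subtrees share a point $x\in\Fix(H)$. If both are proper, neither contains $\varphi x$. Therefore
\begin{equation}\label{eq:union}
\text{the union of two intersecting proper $h^k$-invariant subtrees is proper.}
\end{equation}

{\em Step 3.} Take $k=1$. Call a fixed point of $h$ {\em trapped} if it is interior to a proper $h$-invariant subtree. We claim that some fixed point is neither a tip nor trapped. Suppose not.

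There is a trapped fixed point $x$. This is clear unless all fixed points are tips. In that case every point of the leg containing $h(o)$ moves towards the tip of that leg, which is therefore fixed and trapped. If a point $z$ is trapped by $K$, then $\varphi z$ is trapped by a component $K'$ of $\psi^{-1}(K)$. By Step~2, every proper invariant subtree containing $z$ misses $K'$. So the closure $C(z)$ of their union is a maximal proper invariant subtree. By~\eqref{eq:union}, distinct subtrees $C(z)$ are disjoint.

The fixed points in $[x,\varphi x]$ lie in the interiors of finitely many $C(z)$, and $C(x)\neq C(\varphi x)$. Hence there is an arc $[u,v]$ without fixed points which joins two of these subtrees and meets them only in $u$ and $v$. Let $r$ be the nearest point retraction onto $[u,v]$, ordered from $u$ to $v$. Then $rh=u$ near $u$ and $rh=v$ near $v$. Let $t$ be the first point after $u$ with $rh(t)\geq t$, so that $rh(t)=t$. Since $h(t)\neq t$, the map $rh$ is constant near $t$. This contradicts the choice of $t$.

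{\em Step 4.} Let $z$ be the fixed point given by Step~3. A small ball around $z$ is a finite union of arcs $[z,a]$ in legs. By~\eqref{eq:union}, one of these arcs $J$ has $\bigcup_{n\geq0}h^n(J)$ dense. Since $h$ is onto, so is $\bigcup_{n\geq1}h^n(J)$, and hence $h^k(J)\supseteq J$ for some $k\geq1$. Let $K$ be the closure of the increasing union of the sets $h^{kn}(J)$. The subtrees $h^i(K)$, $0\leq i<k$, contain $z$ and cover $T$. So $K=T$ by~\eqref{eq:union}, and $J$ is full.

For large $n$ there are $b,b'\in J$ such that $h^n(b)=a$ and $h^n(b')$ lies on another side of $z$. The arc $[b,b']$ is full and misses $z$. Repeating the construction of $J$ in a smaller ball, we get two disjoint full arcs, each lying in a leg and containing no tip. Every full subtree contains arcs mapped onto these two by a power of $h$. By iteration, it contains arbitrarily many disjoint full arcs.

It follows that the relation ``$[x,y]$ is not full'' is transitive and closed. Its classes are proper subtrees. It is preserved by $f$ and $g$, because if $f(K)$ is full, then so are $gf(K)$ and $K$. The quotient $\bar T$ is therefore a star with commuting surjections $\bar f,\bar g$, and every arc of $\bar T$ is full.

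Suppose that the coincidence set $C$ of $\bar f$ and $\bar g$ is nonempty. The class over each point of $\bar f(C)$ has diameter at least $\delta$. So $\bar f(C)\subseteq C$ is finite and contains a point of some period $k$ under $\bar f$. The class over this point is invariant under $f^k$ and $f^{k-1}g$, contrary to~\eqref{eq:min}.
\end{proof}

From now on $(T,f,g)$ is as in Lemma~\ref{lem:mix}. Neither $f$ nor $g$ is constant on an arc. Since $f(o)\neq g(o)$, we can fix $e\in\{f,g\}$ and a small closed ball $B$ around $o$ such that
\begin{equation}\label{eq:ball}
\text{$e(B)$ is an arc contained in a leg.}
\end{equation}
For each leg $E$ we fix three disjoint arcs in $E\cap B$, and call these the {\em test arcs}.

\subsection{Paths, walks and domination}
Intervals are compact and nondegenerate. A map on an interval is {\em light} if it is constant on no subinterval. A {\em path} is a light map from an interval to $T$. An arc in a leg is regarded as a path by parametrizing it injectively.

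A {\em walk} is a symbol $h^{-n}\alpha$, where $\alpha$ is a path. We declare $h^{-n}\alpha=h^{-m}\beta$ if the paths $h^{N-n}\alpha$ and $h^{N-m}\beta$ are equal for large $N$. Every path defines a walk. Walks can be restricted, reversed, precomposed with light maps, and concatenated when their ends agree after applying a power of $h$. We write $\bar\alpha$ for the reverse of $\alpha$. The maps $f$ and $g$ act invertibly on walks, with $f^{-1}=h^{-1}g$, and we put
$$\tau=fg^{-1}.$$

\begin{Def}
An {\em alignment} of two walks $\alpha,\beta$ is a pair $(\lambda,\kappa)$ of light maps on a common interval such that $\alpha\lambda=\beta\kappa$. We write
\begin{itemize}
\item $\alpha\leq\beta$, and say that $\beta$ {\em dominates} $\alpha$, if $\lambda$ can be chosen onto;
\item $\alpha\leq_0\beta$ if in addition $\lambda$ and $\kappa$ start at the left endpoints;
\item $\alpha\cong\beta$ if $\lambda$ and $\kappa$ can be chosen to run from left endpoint to right endpoint;
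\item $\alpha\sim\beta$ if $\alpha\leq\beta\leq\alpha$.
\end{itemize}
We call $\alpha$ a {\em palindrome} if $\alpha\cong\bar\alpha$. The same definitions apply to paths, with $\alpha\lambda=\beta\kappa$ meaning equality of maps. In that setting we write $\preceq$ for $\leq$. A path is {\em irreducible} if it is $\preceq$ none of its proper subpaths.
\end{Def}

Thus $\alpha\leq\beta$ if and only if $h^n\alpha\preceq h^n\beta$ for all large $n$. All the relations between walks are preserved by $f^{\pm1}$ and $g^{\pm1}$.

The mountain climbing theorem~\cite{Hom} states that if $\kappa_1,\kappa_2:[0,1]\to[0,1]$ are light and fix $0$ and $1$, then $\kappa_1\mu_1=\kappa_2\mu_2$ for some $\mu_1,\mu_2:[0,1]\to[0,1]$ fixing $0$ and $1$. The $\mu_i$ have the same intervals of constancy, and collapsing these makes them light. Any light surjection between intervals takes the form of the $\kappa_i$ after precomposition with a piecewise linear surjection. This gives the first of the following facts. The first two hold for both paths and walks.

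\begin{itemize}
\item[(D1)] The relations $\leq$, $\leq_0$ and $\cong$ are transitive.
\item[(D2)] If $\kappa$ is light with image $J$, then $\beta\kappa\sim\beta|J$. So whatever $\beta$ dominates is equivalent to a restriction of $\beta$. A path onto $T$ dominates every path lying in a leg, since it has a subpath whose image is that leg.
\item[(D3)] Let $(\lambda,\kappa)$ align a path $\xi$ with itself, with $\lambda=\kappa$ at some time. If $\lambda$ reaches an endpoint which $\kappa$ omits, then $\xi$ is reducible. To see this, insert at that time a trip with $\lambda=\kappa$ to the opposite endpoint and back.
\item[(D4)] No walk satisfies $\xi\leq\tau\xi$. Otherwise $g\alpha\lambda=f\alpha\kappa$ for a path $\alpha$, with $\lambda$ onto. Then $\lambda=\kappa$ at some time, which gives a coincidence point.
\end{itemize}

The next lemma is the analogue of the fact that a word which overlaps itself is periodic.

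\begin{lemma}\label{lem:overlap}
Let $\xi$ be a walk and $w$ a power of $\tau$. Suppose that
\begin{equation}\label{eq:overlap}
w\xi[a,b]\cong\xi[a',b'],\qquad a<a'<b<b',
\end{equation}
and put $x=\xi[a,a']$. Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\xi[a,b]\leq x\cdot wx\cdots w^Nx$ for some $N$;
\item[(ii)] $w\xi[a,u]\leq\xi[a',u]$ for some $u\in(a',b]$.
\end{enumerate}
For $w=1$ the same is true in the setting of paths, and there \textup{(ii)} implies that $\xi[a,b]$ is reducible.
\end{lemma}
\begin{proof}
Let $(\lambda,\kappa)$ realize~\eqref{eq:overlap}. For $u\in(a,b]$, let $\sigma(u)$ be the maximum of $\kappa$ up to the first time that $\lambda=u$. Then $\sigma$ is nondecreasing and left continuous, and
\begin{equation}\label{eq:prefix}
w\xi[a,u]\leq_0\xi[a',\sigma(u)]\leq_0w\xi[a,u].
\end{equation}
Put $u_0=a'$, and $u_{i+1}=\sigma(u_i)$ as long as $u_i\leq b$. This sequence is nondecreasing and $u_1>a'$. By induction $\xi[a,u_i]\leq_0x\cdot wx\cdots w^ix$. If some $u_i$ exceeds $b$, we get (i). Otherwise the limit $u$ satisfies $\sigma(u)=u$, and we get (ii). An alignment realizing (ii) has $\lambda=\kappa$ at some time, so the last assertion follows from (D3).
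\end{proof}

\begin{lemma}\label{lem:finite}
Two irreducible paths with $\alpha\preceq\beta\preceq\alpha$ satisfy $\alpha\cong\beta$ or $\alpha\cong\bar\beta$ as paths. For any paths $y$ and $\xi$, every interval $J$ with $y\preceq\xi|J$ contains a minimal such interval. There are finitely many minimal ones, and for each of them $\xi|J$ is irreducible and $\xi|J\preceq y$.
\end{lemma}
\begin{proof}
Take an alignment of $\alpha$ and $\beta$ with $\lambda$ onto. By irreducibility, $\lambda$ is onto on a subinterval if and only if $\kappa$ is. On a minimal such subinterval, both maps send ends to ends. This proves the first assertion.

We next show that every subcontinuum of $F=\{(s,t):y(s)=\xi(t)\}$ is locally connected. Let $K\subseteq F$ be a continuum of diameter at least $\varepsilon$. By lightness its image in $T$ contains an arc $[p,q]$ of a leg, taken from a finite list that depends only on $\varepsilon$. Let $K'\subseteq K$ be a minimal subcontinuum whose image contains $p$ and $q$. Every subinterval of a projection of $K'$ is the projection of a subcontinuum. So each projection of $K'$ is a minimal interval on which the corresponding path joins $p$ to $q$. There are finitely many such intervals, and $K'$ contains a pair of their endpoints. Hence $F$ does not contain infinitely many disjoint continua of diameter at least $\varepsilon$. This implies the claim, because a continuum that is not locally connected contains such a family for some $\varepsilon$~\cite[Chapter~V]{Nad}.

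Suppose that $y\preceq\xi|J_k$ for a decreasing sequence of intervals $J_k$. A Hausdorff limit of the images of the alignments is a continuum in $F$ which projects onto the domain of $y$. By the Hahn--Mazurkiewicz theorem it is the image of an alignment. So $y\preceq\xi|\bigcap J_k$, and minimal intervals exist. For a minimal $J$, any alignment with $\lambda$ onto has $\kappa$ onto $J$. Thus $\xi|J\preceq y$ and $\xi|J$ is irreducible.

The lengths of the minimal intervals are bounded below. If there were infinitely many, the first assertion would give~\eqref{eq:overlap} for paths, with $w=1$ and $a'-a$ arbitrarily small. Alternative (ii) is excluded by irreducibility. Alternative (i) would put the image of $y$ inside the arbitrarily small image of $x$.
\end{proof}

\subsection{The graph of a wall system}
This subsection applies both to walks with $\leq$ and to paths with $\preceq$. For walks, minimal intervals as in Lemma~\ref{lem:finite} need not exist, so we allow intervals to be enlarged infinitesimally.

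A {\em mark} in an interval is a pair $(L,R)$ of a nonempty initial segment and a nonempty final segment with $\sup L<\inf R$. Its {\em span} is $[\sup L,\inf R]$. An interval {\em contains} the mark if it meets both $L$ and $R$. One mark lies {\em inside} another if every interval containing the second contains the first.

\begin{Def}
A {\em wall system} is a set $\W$ of walks (or paths), closed upwards under domination, with the following property. For each $\xi$ there is a finite set of marks such that $\xi|J\in\W$ if and only if $J$ contains one of them. The marks of this set with no other inside them are uniquely determined, and we call them the {\em walls} of $\xi$.
\end{Def}

By Lemma~\ref{lem:finite}, the paths dominating a given path form a wall system, whose walls are ordinary intervals.

The walls $W_1,\dots,W_k$ of $\xi$ are ordered from left to right. Let $P(\xi)$ be the linear graph with vertices $W_1^-,W_1^+,\dots,W_k^-,W_k^+$ in this order. It has {\em wall edges} $W_i^-W_i^+$ and {\em gap edges} $W_i^+W_{i+1}^-$. The span of a wall edge is that of its wall. The span of a gap edge is the convex hull of the spans of its two walls.

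Let $\kappa$ be light. By (D2), the walls of $\xi\kappa$ are the crossings of the walls $(L,R)$ of $\xi$, that is, the minimal passages of $\kappa$ from $L$ to $R$ or from $R$ to $L$. After crossing $W_i$ to the right, the next crossing that $\kappa$ completes is either $W_{i+1}$ to the right or $W_i$ to the left, and symmetrically. So $\kappa$ induces a simplicial map
$$\kappa_*:P(\xi\kappa)\to P(\xi).$$
It maps wall edges onto wall edges. It maps a gap edge onto a gap edge in the first case, and collapses it in the second. If $\kappa$ is onto, so is $\kappa_*$.

When an edge is not collapsed, $\kappa$ maps its span onto the span of its image, ends to ends. When an edge is collapsed, $\kappa$ on its span starts and finishes at the same endpoint of its range. The restriction of $\xi\kappa$ to the span is then $\cong\beta\bar\beta$ for some $\beta$, so it is a palindrome.

Let $G$ be the graph obtained from the disjoint union of all the $P(\xi)$ by identifying $p$ with $\kappa_*p$ for all $\kappa$. We subdivide edges at their midpoints, since an edge may be folded in half. Let $\pi_\xi:P(\xi)\to G$ be the natural map, so that $\pi_{\xi\kappa}=\pi_\xi\kappa_*$. The preceding remarks and (D1) give two properties.
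\begin{itemize}
\item[(G1)] If two edges are identified and not collapsed in $G$, the restrictions to their spans are $\cong$ up to reversal. Two vertices $W^\pm$ that are identified in $G$ are ends of identified wall edges.
\item[(G2)] If $\pi_\xi$ is not locally injective, then the restriction of $\xi$ to the span of some edge is a palindrome. Indeed, wall edges and gap edges alternate and are never identified with each other, so some edge is collapsed or folded in half.
\end{itemize}

In the setting of walks, let $\iota\alpha$ be the walk defined by a path $\alpha$. In the setting of paths, let $\iota\alpha=h^n\alpha$ for a fixed $n\geq1$. Call $\W$ {\em admissible} if it contains $\iota J$ for every test arc $J$.

\begin{lemma}\label{lem:tree}
Let $\W$ be admissible, and let $\alpha$ be a path with a subpath $\alpha_1$ onto $T$. Lift $\pi_{\iota\alpha}$ to the universal cover of its component of $G$. Then $P(\iota\alpha)$ and $P(\iota\alpha_1)$ have the same image under the lift.
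\end{lemma}
\begin{proof}
By~\eqref{eq:ball} there is a walk (or path) $A$, defined on the arc $e(B)$, such that $\iota\beta=A\circ(e\beta)$ for every path $\beta$ in $B$. For each leg $E$, the graph $P(\iota(E\cap B))$ is a nonempty initial part of $P(\iota E)$, and $e_*$ maps it to $P(A)$. Glue each $P(\iota E)$ to $P(A)$ along this map. The result $Y$ is $P(A)$ with some pendant paths attached. So $Y$ is a tree, and it has a natural map to $G$.

A subpath of $\alpha$ that lies neither in $B$ nor in a leg crosses three test arcs, and so has at least three walls. Hence any two consecutive walls of $\iota\alpha$ are contained in an interval which $\alpha$ maps into $B$ or into a leg $E$. This sends the corresponding part of $P(\iota\alpha)$ to $P(A)$ or to $P(\iota E)$. The gluing makes these maps agree, so $\pi_{\iota\alpha}$ factors through a map $P(\iota\alpha)\to Y$.

As $Y$ is simply connected, it remains to show that $P(\iota\alpha_1)$ maps onto $Y$. Its image is connected and contains the image of each $P(\iota E)$, because $\alpha_1$ crosses each leg. Each endpoint of $e(B)$ lies in some interval $e(E\cap B)$. This interval contains a wall of $A$, and hence the extreme wall on that side. So the image contains all the endpoints of $Y$, and therefore all of $Y$.
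\end{proof}

\subsection{No admissible wall system is invariant}
Call a wall system $\W$ of walks {\em invariant} if $\tau\W\subseteq\W$ or $\tau^{-1}\W\subseteq\W$.

\begin{lemma}\label{lem:key}
There is no admissible invariant wall system.
\end{lemma}
\begin{proof}
Suppose that $\W$ is one. Exchanging $f$ and $g$ if necessary, we have $\W\subseteq\W':=\tau^{-1}\W$. Then $\W'$ is also an admissible wall system, and we use primes for the objects attached to it. We have $P'(\xi)=P(\tau\xi)$, and these equalities induce an isomorphism $\tau:G'\to G$.

We construct a map $\rho:G\to G'$. Every $\W$-wall $W$ of $\xi$ has at least one $\W'$-wall inside it. Let $t_\xi(W^-)$ be the left vertex of the first of these, and $t_\xi(W^+)$ the right vertex of the last. A crossing of $W$ begins by crossing one of these two extreme walls and ends by crossing the other. So the maps $t_\xi$ commute with the maps $\kappa_*$ on vertices.

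Given an edge $pq$ of $P(\xi)$, apply $\pi'_\xi$ to the segment from $t_\xi(p)$ to $t_\xi(q)$, and map $pq$ at constant speed along the homotopic reduced path in $G'$. Since each $P'(\xi)$ is an arc, this rule respects the identifications defining $G$. It therefore defines $\rho$.

Let $\alpha$ be a path onto $T$, and put $\xi=f\alpha$. Let $\Sigma$ and $\Sigma'$ be the images of lifts of $\pi_\xi$ and $\pi'_\xi$ to the universal covers. They are finite trees. By construction, a suitable lift of $\rho$ maps $\Sigma$ into $\Sigma'$.

The paths $f\alpha$ and $g\alpha$ are onto $T$, and are subpaths of a common path. By Lemma~\ref{lem:tree}, $\Sigma'$ is also the image of a lift of $\pi'_{g\alpha}$. Since $\tau g\alpha=f\alpha$, a suitable lift of $\tau$ maps $\Sigma'$ onto $\Sigma$. The composite map $\Sigma\to\Sigma$ has a fixed point. So there is $p\in P(\xi)$ with
$$\tau\rho\,\pi_\xi(p)=\pi_\xi(p).$$

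We may assume that $p$ is either a vertex $W^\pm$ or an interior point of an edge that is not collapsed in $G$. Let $J$ be the span of $W$, or of that edge. The left side equals $\pi_{\tau\xi}(p')$ for a point $p'$ of $P(\tau\xi)$ of the same kind, whose wall or edge has span $J'\subseteq J$. By (G1),
$$\xi|J\sim\tau\xi|J'\leq\tau\xi|J,$$
which contradicts (D4).
\end{proof}

It remains to construct an admissible invariant wall system. We say that $h$ is {\em exact} if every arc is mapped onto $T$ by some power of $h$, and we treat two cases.

\subsection{An invariant wall system exists when $h$ is not exact}

\begin{lemma}\label{lem:nonexact}
If $h$ is not exact, there is an admissible invariant wall system.
\end{lemma}
\begin{proof}
Let $J_0$ be an arc without tips, and let $Z$ be the complement of $\bigcup_nh^n(J_0)$. Since all arcs are full, $Z$ consists of tips and does not depend on $J_0$. It is nonempty because $h$ is not exact. Choosing $J_0$ so that $f(J_0)$ is also an arc without tips shows that $f^{-1}(Z)\subseteq Z$. As $f$ is onto, it permutes $Z$, and so does $g$. The permutation $\tau$ of $Z$ has no fixed point.

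Call a subtree {\em large} if it contains a fixed subtree $K_0$, which has no tips and is sufficiently close to $T$. Let $z\in Z$ lie on the leg $E$. The image under $f$ of the other legs stays away from $fz$. Thus for large $K$, the distance $\dist(fz,fK)$ is attained on $f(K\cap E)$. So for large $K$ and $K'$,
\begin{equation}\label{eq:front}
\dist(z,K)\leq\dist(z,K')\ \Longrightarrow\ \dist(fz,fK)\leq\dist(fz,fK'),
\end{equation}
and likewise for $g$.

For a walk $\alpha$, let $d_n(z,\alpha)$ be the distance from $h^nz$ to the image of $h^n\alpha$. Write $\alpha\geq_z\beta$ if $d_n(z,\alpha)\leq d_n(z,\beta)$ for all large $n$. By~\eqref{eq:front} this is a total preorder, and $\alpha\geq_z\beta$ is equivalent both to $f\alpha\geq_{fz}f\beta$ and to $g\alpha\geq_{gz}g\beta$. It is implied by $\alpha\geq\beta$. We write $>_z$ for the strict relation.

Fix $z\in Z$, of period $m\geq2$ under $\tau$. Choose $c_0\geq1$ such that $h^{c_0}$ fixes $Z$ pointwise and $h^{c_0}(J_0)\supseteq J_0$. The numbers $d_n(z,J_0)$ are positive and tend to $0$, so $h^{c_0}J_0>_zJ_0$. For any walk $\alpha$, the image of $h^c\alpha$ contains $h^{c_0}(J_0)$ when $c$ is large. So for a large multiple $c$ of $c_0$, the walk $\beta=h^{-c}J_0$ satisfies $\tau^iJ>_z\beta$ for all test arcs $J$ and all $|i|<m$. Exchanging $f$ and $g$ if necessary, we have $\tau^m\beta\geq_z\beta$. Put
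$$
\W=\{\alpha:\ \alpha>_{\tau^iz}\tau^i\beta\ \text{ for }0\leq i<m\}.
$$
This set is closed upwards, contains the test arcs, and satisfies $\tau\W\subseteq\W$.

Let $\xi$ be a walk, and fix a large $n$. If $\xi|J\in\W$, then $d_n(\tau^iz,\xi|J)<d_n(\tau^iz,\tau^i\beta)$ for each $i$. Otherwise we apply~\eqref{eq:front} repeatedly to the image of $h^n\tau^i\beta$ and the smallest subtree containing it and $h^n\xi(J)$, and obtain $\tau^i\beta\geq_{\tau^iz}\xi|J$. Thus $h^n\xi(J)$ comes close to two different tips, and the length of $J$ is at least some $\eta>0$.

Cut the domain of $\xi$ into finitely many pieces shorter than $\eta$. Each of the $m$ conditions holds for $J$ if and only if it holds for the intersection of $J$ with some piece. Fix two distinct pieces containing the endpoints of $J=[s,t]$. Then each condition has the form ``$s$ lies in a certain initial segment or $t$ lies in a certain final segment''. Hence membership in $\W$ is described by finitely many marks.
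\end{proof}

\subsection{An invariant wall system exists when $h$ is exact}
We now assume that $h$ is exact. Domination is then controlled by diameters.

\begin{lemma}\label{lem:size}
\textup{(a)} For every walk $y$ there are $\varepsilon>0$ and $n$ such that $h^n\alpha\preceq h^ny$ for all paths $\alpha$ of diameter less than $\varepsilon$.

\textup{(b)} For every $\varepsilon>0$ there are an arc $y$ in a leg and $n$ such that $h^ny\preceq h^n\alpha$ for all paths $\alpha$ of diameter at least $\varepsilon$.

\textup{(c)} For every walk $y$ there is $\varepsilon>0$ such that no path of diameter less than $\varepsilon$ dominates $y$.
\end{lemma}
\begin{proof}
(a) Choose $n$ such that $h^{n-1}y$ is a path onto $T$. For small $\varepsilon$, one of $h^{n-1}\alpha$ and $eh^{n-1}\alpha$ lies in a leg, by~\eqref{eq:ball}. Now use (D2).

(b) Each such path crosses one of finitely many arcs in legs. Apply (a) to these arcs.

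(c) Otherwise every walk dominates $y$, by (a). A short arc $\alpha$ then satisfies $\alpha\leq y\leq\tau\alpha$, contrary to (D4).
\end{proof}

The obstacle to building a wall system is that a walk might occur in another at infinitely many slightly shifted positions. We rule this out with palindromes.

\begin{lemma}\label{lem:pal}
For every walk $M$ there is a walk $y$ such that every walk dominating $M$ has a subwalk which is a palindrome and dominates $y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:size}(c), $M$ has a subwalk $M_1$ with $M\not\leq M_1$. Applying a power of $h$, we may assume that $M$ is a path and $M_1$ is onto $T$. Choose $\varepsilon<\operatorname{diam}T$ as in Lemma~\ref{lem:size}(a) for all the test arcs. Then choose $y$ as in Lemma~\ref{lem:size}(b) for $\varepsilon/2$.

Take a walk dominating $M$, apply a high power $h^n$, and pass to a minimal subpath $\gamma:[0,1]\to T$ with $h^nM\preceq\gamma$. Then $\gamma$ is irreducible. We have $h^n\mu=\gamma\kappa$, where $\mu=M\lambda$ and both $\lambda$ and $\kappa$ are onto. Let $U$ be an interval which $\lambda$ maps onto the domain of $M_1$. Since $M\not\leq M_1$, the set $\kappa(U)$ omits an endpoint, say $0$.

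Let $b$ be least with $h^ny\preceq\gamma[0,b]$. The path $\gamma[0,b]$ is irreducible. Indeed, a proper subpath dominating it would have the form $\gamma[a,b]$ with $a>0$, and then $\gamma$ would be reducible by (D3). Take a minimal interval $V$ on which $\kappa$ passes between $0$ and $b$. Then $\mu(V)$ has diameter less than $\varepsilon$. Otherwise a part of $V$ on which $\kappa<b$ would have $\mu$-image of diameter at least $\varepsilon/2$, contrary to the choice of $b$. So $\gamma[0,b]\preceq h^nJ$ for every test arc $J$.

The paths dominating $\gamma[0,b]$ thus form an admissible wall system for $\iota=h^n$. The first wall of $\gamma$ is $[0,b]$, and $\kappa(U)$ does not contain it. By Lemma~\ref{lem:tree}, applied to $\mu$ and $\mu|U$, a lift of $\pi_\gamma$ to the universal cover is not injective. As the cover is a tree, $\pi_\gamma$ is not locally injective. By (G2), $\gamma$ has a palindromic subpath containing a wall, and this subpath dominates $h^ny$.
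\end{proof}

\begin{lemma}\label{lem:copies}
Let $D$ be a path, and consider its walls for the system of paths dominating $D$. Distinct walls have disjoint interiors. If $D$ is a palindrome as a path, it has at least two walls.
\end{lemma}
\begin{proof}
Let $I_1=[a_1,b_1]$ and $I_2=[a_2,b_2]$ be walls, possibly equal, with $a_1\leq a_2$. We first show that
\begin{equation}\label{eq:opposite}
D|I_1\cong\overline{D|I_2}\text{ as paths}\ \Longrightarrow\ b_1\leq a_2.
\end{equation}
Restrict an alignment to the first wall of the common path. There $\lambda$ runs from $a_1$ to $b_1$, reaching $b_1$ only at the end, while $\kappa$ runs from $b_2$ to $a_2$. If $a_2<b_1$, there is a last time at which $\lambda=\kappa$. From then on $a_1\leq\kappa<b_1$. So $D|I_1$ is reducible by (D3), which is impossible.

Let $I_1$ and $I_2$ be consecutive walls. Take $D\lambda=D\kappa$ with $\lambda$ onto and $\kappa$ mapping into $I_1$. On two consecutive walls of $D\lambda$, the map $\lambda$ crosses $I_1$ and $I_2$ in the same direction. Meanwhile $\kappa$ crosses $I_1$ in opposite directions. So~\eqref{eq:opposite} applies, which proves the first assertion. If $D$ is a palindrome, its restriction to the first wall is $\cong$ the reverse of its restriction to the last. By~\eqref{eq:opposite} these walls are distinct.
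\end{proof}

Let $\Lambda$ be either $\{1\}$ or the group of powers of $\tau$. Consider the following condition, which holds for $\Lambda=\{1\}$ by Lemma~\ref{lem:size}(c).
\begin{itemize}
\item[($*$)] For every walk $y$ there is $\varepsilon>0$ such that $w\alpha\not\geq y$ for all $w\in\Lambda$ and all paths $\alpha$ of diameter less than $\varepsilon$.
\end{itemize}

\begin{lemma}\label{lem:drift}
Assume \textup{($*$)}. For every path $\xi$ and walk $M$ there is $\eta>0$ with the following property. Suppose that $v,w\in\Lambda$, that $\xi[a,b]\geq vM$, and that \eqref{eq:overlap} and Lemma~\textup{\ref{lem:overlap}(i)} hold with $a'-a<\eta$. Then $w\neq1$, and $w\beta\leq\beta$ for some subwalk $\beta$ of $\xi$.
\end{lemma}
\begin{proof}
Take $y$ from Lemma~\ref{lem:pal}, and $\varepsilon$ from ($*$) for $y$. Take $y'$ from Lemma~\ref{lem:size}(b) for $\varepsilon/2$. If $\eta$ is small, then $x=\xi[a,a']$ has diameter less than $\varepsilon/2$, and $wx\not\geq y'$ by ($*$). By~\eqref{eq:prefix}, $\xi[a',\sigma(a')]$ has diameter less than $\varepsilon/2$, and $x\cdot wx\leq\xi[a,\sigma(a')]$. So ($*$) gives
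\begin{equation}\label{eq:short}
w^i(x\cdot wx)\not\geq vy\qquad\text{for all }i.
\end{equation}

Parametrize $\gamma=x\cdot wx\cdots w^Nx$ so that each factor has length $1$ and $\gamma(t+1)=w\gamma(t)$. It has a subwalk equivalent to $\xi[a,b]$. By Lemma~\ref{lem:pal}, this subwalk contains a palindrome $D\geq vy$. Apply Lemma~\ref{lem:copies} to $h^nD$ for a large $n$. We obtain two walls $I_1<I_2$ with disjoint interiors, on each of which $\gamma$ is equivalent to $D$. By~\eqref{eq:short}, both have length greater than $1$.

Hence $I_1+1$ lies in the domain of $D$, so that $w(\gamma|I_1)\leq D\leq\gamma|I_1$. Since $\gamma|I_1\leq\xi$, it is equivalent to a subwalk $\beta$ of $\xi$. If $w=1$, then $I_1+1$ would be a wall overlapping $I_1$, contrary to Lemma~\ref{lem:copies}.
\end{proof}

\begin{lemma}\label{lem:principal}
The walks dominating a given walk $M$ form a wall system.
\end{lemma}
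\begin{proof}
Let $\xi$ be a walk. Applying a power of $h$, we may assume that $\xi$ and $M$ are paths. For each $n$, consider the minimal intervals $J$ with $h^nM\preceq h^n\xi|J$. By Lemma~\ref{lem:size}(c), their lengths are bounded below independently of $n$. By Lemma~\ref{lem:finite}, the paths $h^n\xi|J$ are irreducible and fall into at most two classes under $\cong$.

Suppose that two intervals in one class have very close left endpoints. Then they satisfy~\eqref{eq:overlap} for the path $h^n\xi$, with $w=1$. Alternative (ii) is excluded by irreducibility, and (i) by Lemma~\ref{lem:drift} with $\Lambda=\{1\}$. So the number of minimal intervals is at most a constant $C$ independent of $n$.

Inside each minimal interval for $n$, choose one for $n+1$. Following these choices gives at most $C$ decreasing sequences, up to initial terms. We have $M\leq\xi|J$ if and only if $J$ contains a term of one of them. Each sequence defines a mark, which proves the lemma.
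\end{proof}

\begin{lemma}\label{lem:periodic}
There are an arc $\beta$ in a leg and an integer $m\neq0$ with $\beta\leq\tau^m\beta$.
\end{lemma}
\begin{proof}
Suppose not. Then ($*$) holds for the group of powers of $\tau$. To see this, we may assume by Lemma~\ref{lem:size}(a) that $y$ is an arc in a leg. A path $\alpha$ of small diameter satisfies $\alpha\leq y$ and $\alpha\not\geq y$. So $\tau^k\alpha\geq y$ would give $k\neq0$ and $y\leq\tau^ky$.

Let $\xi$ be a leg. Take $\varepsilon$ from Lemma~\ref{lem:size}(a) for $\xi$, and $y$ from Lemma~\ref{lem:size}(b) for $\varepsilon$. By ($*$) there is a subarc $M$ of $\xi$ with $\tau^kM\not\geq y$ for all $k$.

We claim that for every $k\geq0$, the walk $\tau^kM$ is equivalent to a subarc $J_k$ of $\xi$. Given $J_k$, choose a path $\alpha$ such that the image of $g\alpha$ is $J_k$. Then $\tau^{k+1}M\sim f\alpha$. This path does not dominate $y$, so its diameter is less than $\varepsilon$ and it is dominated by $\xi$. The claim follows from (D2).

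Fix a large $N$. Choose $n$ such that the walks $h^n\tau^{-k}J_k$, $0\leq k\leq N$, are represented by paths which dominate one another as paths. Shrink the $J_k$ to make these paths irreducible. By Lemma~\ref{lem:finite}, there is a set of more than $N/2$ indices on which $\tau^{l-k}J_k\cong J_l$.

By our assumption none of these arcs contains another, and by ($*$) their lengths are bounded below independently of $N$. So for large $N$, two of them satisfy~\eqref{eq:overlap} with $w=\tau^{l-k}$, $l\neq k$, and $a'-a<\eta$. Alternative (ii) directly gives a subarc $\beta$ with $w\beta\leq\beta$. Alternative (i) gives one by Lemma~\ref{lem:drift}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a counterexample as in Lemma~\ref{lem:mix}. By Lemmas~\ref{lem:key} and~\ref{lem:nonexact}, $h$ is exact. Let $\beta$ and $m$ be as in Lemma~\ref{lem:periodic}. Exchanging $f$ and $g$ if necessary, we have $m\geq1$. Choose $c$ such that $h^c$ maps every test arc onto $T$, and put
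$$
\W=\{\alpha:\ \alpha\geq\tau^jh^{-c}\beta\ \text{ for some }0\leq j<m\}.
$$
By Lemma~\ref{lem:principal}, $\W$ is a finite union of wall systems, and hence a wall system. It is admissible by (D2), and $\tau\W\subseteq\W$ because $\beta\leq\tau^m\beta$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

\end{document}
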